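\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Orbits in symmetric spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalton, Sukochev and Zanin determined when the orbit of an element of a fully symmetric space with a Fatou norm is the closed convex hull of its extreme points. We give a short, self-contained proof of both directions of their theorem. It treats function spaces on $(0,1)$, function spaces on $(0,\infty)$ and sequence spaces together.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a fully symmetric Banach space on $I$, where $I$ is $(0,1)$, $(0,\infty)$ or $\mathbb N$. The \emph{orbit} of $f\in E$ is the set $\Omega(f)=\{g:\ g\preceq f\}$, where $\preceq$ denotes Hardy--Littlewood--P\'olya submajorization (definitions are in \S\ref{prelim}). It contains the convex hull $\mathcal Q(f)$ of $\{g:\ g^*\le f^*\}$, and also the norm closure $\mathcal Q_E(f)$ of that hull. The set $\mathcal Q_E(f)$ is the closed convex hull of the extreme points of $\Omega(f)$ (see \cite[\S2]{KSZ}), and the problem is to decide when it is the whole orbit.

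The answer involves the dilations $\sigma_\tau$. For spaces on $(0,1)$, Braverman and Mekler \cite{BM} proved that $\Omega(f)=\mathcal Q_E(f)$ for all $f$ provided $\|\sigma_\tau\|_{E\to E}=o(\tau)$. For function spaces with a Fatou norm, Sukochev and Zanin \cite{SZ1} showed that it is enough to have
$$\|\sigma_\tau f^*\|_E=o(\tau),\qquad \tau\to\infty,$$
with $\sigma_\tau f^*$ restricted to $(0,1)$ when $E\subset L_1$. Kalton, Sukochev and Zanin \cite{KSZ} proved that this condition is also necessary, and extended the criterion to sequence spaces. Their method was later adapted to the construction of traces in \cite{SZ2}.

The proof in \cite{KSZ} takes sufficiency from \cite{SZ1}. It obtains necessity on the half-line from a lattice of least concave majorants. The interval and the sequence spaces are then reached by two separate transfer arguments, both based on the description of $\mathcal Q(f)$ by uniform majorization due to Kalton and Sukochev \cite{KS}.

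We prove the full criterion, Theorem \ref{main} below, using only the basic properties of decreasing rearrangements. For sufficiency we cut out of $f^*$ one interval for each value of $g$ and average over cyclic shifts of these intervals. For necessity we note that the Fatou norm reduces an estimate of $\|\sigma_mf^*\|_E$ to inequalities at finitely many points. We average $f^*$ between some of these points, and apply the hypothesis to the two functions so obtained. Both constructions produce functions on $I$, so no transfer is needed.

Several ideas are borrowed. The cutting step is the ``shadow of an atom'' of Beiglb\"ock and Juillet \cite[Example 4.7]{BJ}, and approximating a mean by cyclic shifts is a classical device. Averaging operators are used in this subject in \cite{BM,SZ2}. Lemma \ref{gap} is a form of the elementary inequality \cite[Lemma 4.1]{KS} with an error term; compare \cite[Proposition 3.1]{KSZ}. From the proof of \cite[Theorem 3.3]{KSZ} we keep the geometric levels of $\int_0^tf^*$, their division by parity, and the diagonal use of the Fatou norm.

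\section{Preliminaries}\label{prelim}

We extend a function on $(0,1)$ by zero, and identify a sequence $(\xi_n)$ with $\sum_n\xi_n\chi_{(n-1,n]}$. Thus a \emph{function on $I$} is always a function on $(0,\infty)$, of the type dictated by $I$. The spaces $L_1,L_\infty$ refer to Lebesgue measure $\mu$ on $(0,\infty)$; for sequences, membership of $L_1$ means membership of $\ell_1$. The words increasing and decreasing are used in the weak sense.

For $f\in L_1+L_\infty$ let $f^*$ be the decreasing rearrangement of $|f|$, and put $K(t,f)=\int_0^tf^*$. This is a continuous increasing concave function of $t\ge0$ which vanishes at $0$. We have the standard formula
\begin{equation}\label{sup}
K(t,f)=\sup\Big\{\int_0^\infty|f|\theta:\ 0\le\theta\le1,\ \int_0^\infty\theta\le t\Big\},
\end{equation}
in which it suffices to use characteristic functions $\theta$ (see \cite[Chapter II]{KPS}). We write $g\preceq f$ if $K(t,g)\le K(t,f)$ for all $t>0$.

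A Banach space $E\subset L_1+L_\infty$ of functions on $I$, containing $\chi_{(0,1)}$, is \emph{fully symmetric} if, for every $f\in E$, each function $g\preceq f$ on $I$ belongs to $E$ and satisfies $\|g\|_E\le\|f\|_E$. Throughout, $E$ is such a space, and $\Omega(f)$ and $\mathcal Q(f)$ are formed from functions on $I$. We say that $E$ has a \emph{Fatou norm} if $0\le f_n\uparrow f\in E$ a.e.\ implies $\|f_n\|_E\to\|f\|_E$.

For $\tau\ge1$ put $\sigma_\tau f(t)=f(t/\tau)$ and $D_\tau=\tau^{-1}\sigma_\tau$, so that
\begin{equation}\label{dil}
K(t,D_\tau f)=K(t/\tau,f).
\end{equation}
If $I=\mathbb N$ we allow only integers $\tau$, and $\sigma_\tau$ repeats each term $\tau$ times. If $I=(0,1)$, the customary dilation operator is $\chi_{(0,1)}\sigma_\tau$ in our notation.

The Fatou norm will be used only through the first lemma.

\begin{lem}\label{finite}
Suppose $E$ has a Fatou norm, $h\in E$ is nonnegative and decreasing, and $\delta>0$. There is a finite set $J\subset(0,\infty)$ such that, for $y\in E$,
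$$K(t,h)\le K(t,y)\ \text{ for all }t\in J\quad\Longrightarrow\quad\|h\|_E\le\|y\|_E+\delta.$$
The set $J$ lies in the closure of $\{h>0\}$, and consists of integers if $I=\mathbb N$.
\end{lem}

\begin{proof}
The function $h$ is a.e.\ the increasing limit of nonnegative decreasing step functions on $I$ with finitely many steps and bounded support. Choose one of them, $x$, with $\|h\|_E\le\|x\|_E+\delta$, and let $J$ be its set of jumps. Then $K(\cdot,x)$ is affine between consecutive points of $\{0\}\cup J$ and constant after the last one. Since $K(\cdot,y)$ is concave and increasing, the inequalities on $J$ give $x\preceq y$.
\end{proof}

The second lemma describes the obstruction to approximation from $\mathcal Q(f)$.

\begin{lem}\label{gap}
Let $f,g\in E$ be nonnegative and decreasing, and let $u$ be a convex combination of $u_1,\dots,u_p$, where $u_j^*\le f$. If $0<pa\le b$ and $K(b,g)=K(b,f)$, then
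$$K(b,g-u)\ge K(a,f)-K(pa,g).$$
\end{lem}

\begin{proof}
Let $e_j\subset(0,b)$ be a set of measure $a$ on which $|u_j|\chi_{(0,b)}$ takes its largest values. Then
$$\int_{(0,b)\setminus e_j}|u_j|=\int_a^b(u_j\chi_{(0,b)})^*\le\int_a^bf.$$
The set $e=\bigcup_je_j$ has measure at most $pa$, so
\begin{align*}
K(b,f)=\int_0^bg&\le\int_eg+\int_{(0,b)\setminus e}|u|+\int_0^b|g-u|\\
&\le K(pa,g)+\int_a^bf+K(b,g-u).\qedhere
\end{align*}
\end{proof}

The last lemma corresponds to \cite[Lemma 2.1]{KSZ}.

\begin{lem}\label{tail}
If $E\not\subset L_1$ and $f\in E\cap L_1$ is nonnegative and decreasing, then $\|\chi_{(1,\infty)}D_mf\|_E\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
Fix $z\in E\setminus L_1$ and $\epsilon>0$, and choose $R>0$ with $\|f\|_1\le\epsilon K(R,z)$. The function $x_m=\chi_{(1,\infty)}D_mf$ satisfies $\|x_m\|_1\le\|f\|_1$ and $\|x_m\|_\infty\le K(1/m,f)\to0$. Hence for large $m$, by concavity,
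$$K(t,x_m)\le\|f\|_1\min(t/R,1)\le\epsilon K(t,z),\qquad t>0.$$
Thus $\|x_m\|_E\le\epsilon\|z\|_E$.
\end{proof}

\section{Approximation of the orbit}

We begin with the construction that yields sufficiency.

\begin{prop}\label{approx}
Let $f\in E$ be nonnegative and decreasing, and let $g\in\Omega(f)$ be nonnegative and countably valued. For each $m\in\mathbb N$ there are nonnegative functions $u_m,w_m$ on $I$ such that
$$g\le u_m+w_m,\qquad u_m\in\mathcal Q(f),\qquad w_m\preceq D_mf.$$
If $f\in L_1$, then in addition $\|w_m\|_1\to0$.
\end{prop}

\begin{proof}
Let $c=\lim_{t\to\infty}f(t)$. Up to a null set, divide $\{g>c\}$ into at most countably many sets $A_1,A_2,\dots$ of measure $\ell_n>0$, with $g$ equal to a constant $\gamma_n>c$ on $A_n$. If $I=\mathbb N$, let each $A_n$ be a single interval $(k-1,k]$. Each $\ell_n$ is finite, because $g\preceq f$ and $K(t,f)/t\to c$. Put $g_n=\sum_{k\ge n}\gamma_k\chi_{A_k}$.

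\emph{Cutting.} We construct decreasing functions $f_n\succeq g_n$ on $(0,\infty)$ with limit $c$, starting from $f_1=f$. The mean of $f_n$ over $(s,s+\ell_n]$ is continuous in $s$, is at least $\gamma_n$ at $s=0$, and tends to $c<\gamma_n$ as $s\to\infty$. So $f_n$ has mean $\gamma_n$ over some interval $\Delta_n=(s_n,s_n+\ell_n]$. Remove this interval and close the gap:
$$f_{n+1}=f_n\circ r_n,\qquad r_n(t)=t+\ell_n\chi_{(s_n,\infty)}(t).$$
For $t\le s_n$ we have $K(t,g_{n+1})\le K(t,f_n)=K(t,f_{n+1})$. For $t>s_n$,
\begin{align*}
K(t,g_{n+1})&\le K(t+\ell_n,g_n)-\gamma_n\ell_n\\
&\le K(t+\ell_n,f_n)-\gamma_n\ell_n=K(t,f_{n+1}).
\end{align*}
Thus $g_{n+1}\preceq f_{n+1}$, as required.

We have $f_n=f\circ\rho_n$, where $\rho_n=r_1\circ\dots\circ r_{n-1}$ is an injective piecewise translation. Since the range of $r_n$ omits $\Delta_n$, the sets $B_n=\rho_n(\Delta_n)$ are disjoint.

\emph{Shifting.} Let $\phi_n$ be the $\ell_n$-periodic extension of $f_n|_{\Delta_n}$. For $t\in A_n$ put $\omega_n(t)=\mu(A_n\cap(0,t))$ if $I\ne\mathbb N$, and $\omega_n(t)=0$ if $I=\mathbb N$. Define functions $z_1,\dots,z_m$ on $I$ by
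$$z_j(t)=\phi_n\big(\omega_n(t)+j\ell_n/m\big),\qquad t\in A_n,$$
and $z_j=g\le c$ outside $\bigcup_nA_n$.

If $I\ne\mathbb N$, then $\omega_n$ carries $\mu|_{A_n}$ to $\mu|_{(0,\ell_n)}$, so $z_j|_{A_n}$ has the same distribution as $f|_{B_n}$. If $I=\mathbb N$, then $\rho_n$ moves each point by an integer, so on $A_n$ we have $z_j=f(t_n)$ with $t_n\in B_n\cap(j/m+\mathbb Z)$. The points $t_n$ are distinct and congruent modulo $1$, and hence lie in different intervals $(k-1,k]$. In both cases $\mu\{z_j>\lambda\}\le\mu\{f>\lambda\}$ for $\lambda\ge c$, while for $\lambda<c$ the right side is infinite. Therefore $z_j^*\le f$, and
$$u_m=\frac1m(z_1+\dots+z_m)\in\mathcal Q(f).$$

\emph{The error.} Divide $\Delta_n$ into $m$ equal half-open intervals, and let $B_{n,m}\subset B_n$ be the image under $\rho_n$ of the first one. Modulo $\ell_n$, each of these intervals contains exactly one of the points $\omega_n(t)+j\ell_n/m$. Any value of $f_n$ on one interval is at least its mean over the next. So on $A_n$,
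$$u_m\ge\frac1{\ell_n}\int_{s_n+\ell_n/m}^{s_n+\ell_n}f_n=\gamma_n-\frac1{\ell_n}\int_{B_{n,m}}f.$$
Thus $g\le u_m+w_m$, where
$$w_m=\sum_n\Big(\frac1{\ell_n}\int_{B_{n,m}}f\Big)\chi_{A_n}.$$
If $\mu e\le t$, then $\int_ew_m=\int f\theta$, where $\theta=\sum_n\ell_n^{-1}\mu(e\cap A_n)\chi_{B_{n,m}}$ satisfies $0\le\theta\le1$ and $\int\theta\le t/m$. By \eqref{sup} and \eqref{dil}, $w_m\preceq D_mf$.

Finally, $\|w_m\|_1=\sum_n\int_{B_{n,m}}f$. The $n$th term tends to $0$ as $m\to\infty$ and is at most $\int_{B_n}f$. If $f\in L_1$, dominated convergence gives $\|w_m\|_1\to0$.
\end{proof}

We turn to necessity.

\begin{thm}\label{necessity}
Suppose $E$ has a Fatou norm, $f\in E$ is nonnegative and decreasing, and $\Omega(f)=\mathcal Q_E(f)$. Put $L=1$ if $f\in L_1$, and $L=\infty$ otherwise. Then
$$\lim_{m\to\infty}\|\chi_{(0,L)}D_mf\|_E=0.$$
\end{thm}

\begin{proof}
Assume $f\ne0$, write $F(t)=K(t,f)$, and fix $0<\delta<1$. Let $J_m$ be the finite set given by Lemma \ref{finite} for $h_m=\chi_{(0,L)}D_mf\in E$ and $\delta$, and put
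$$C_m=\{t\in J_m:\ F(t/m)\ge3\delta F(t)\}.$$
We shall find a nonnegative decreasing $v\in E$ with $\|v\|_E\le2\delta^3$ such that, for all large $m$,
\begin{equation}\label{goal}
K(t,v)\ge\delta^2F(t),\qquad t\in C_m.
\end{equation}
This will suffice. Indeed, it gives $K(t,h_m)\le F(t/m)\le K(t,3\delta f+\delta^{-2}v)$ for every $t\in J_m$, whether or not $t\in C_m$. Hence $\|h_m\|_E\le3\delta\|f\|_E+3\delta$ for all large $m$.

\emph{Construction of $v$.} The sets $C_m$ are covered by the intervals
$$P_k=\{t\in(0,\infty):\ t\le L,\ \delta^{-k}\le F(t)<\delta^{-k-1}\},\qquad k\in\mathbb Z.$$
By the choice of $L$, each $P_k$ is bounded, so $F(t/m)/F(t)\to0$ uniformly on $P_k$. Therefore
\begin{equation}\label{locfin}
\text{each $P_k$ meets $C_m$ for only finitely many $m$.}
\end{equation}
Whenever the finite set $P_k\cap\bigcup_mC_m$ is nonempty, let $b_k$ be its least element. Let $a_k$ be the largest $b_l$ with $l<k$ and $l\equiv k\pmod 2$, or $0$ if there is none. Then $F(a_k)\le\delta F(b_k)$.

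For $i=0,1$, obtain $g_i$ from $f$ by replacing $f$ with its mean on each of the disjoint intervals $(a_k,b_k]$, $k\equiv i\pmod2$. This is a decreasing function on $I$, since $b_k\le1$ if $I=(0,1)$ and $b_k\in\mathbb N$ if $I=\mathbb N$. The graph of $K(\cdot,g_i)$ is that of $F$ with some arcs replaced by chords. Thus $g_i\in\Omega(f)$. For $k\equiv i\pmod 2$ we have $K(b_k,g_i)=F(b_k)$, and the chord over $[a_k,b_k]$ has slope at most $F(b_k)/b_k$. Consequently
\begin{equation}\label{chord}
K(\delta b_k,g_i)\le F(a_k)+\delta F(b_k)\le2\delta F(b_k).
\end{equation}
By hypothesis there are $y_0,y_1\in\mathcal Q(f)$ with $\|g_i-y_i\|_E\le\delta^3$. Put
$$v=(g_0-y_0)^*+(g_1-y_1)^*.$$

\emph{Proof of \eqref{goal}.} Choose $p$ so that each $y_i$ is a convex combination of $p$ functions $z$ with $z^*\le f$. Suppose $b_k\in C_r$ with $r\ge p/\delta$. Lemma \ref{gap}, with $b=b_k$ and $a=b_k/r$, together with \eqref{chord} gives
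\begin{equation}\label{node}
K(b_k,v)\ge F(b_k/r)-2\delta F(b_k)\ge\delta F(b_k).
\end{equation}
As $\bigcup_{r<p/\delta}C_r$ is finite, $K(b_k,v)\ge\delta F(b_k)$ holds for all but finitely many of the points $b_k$. By \eqref{locfin}, for large $m$ the set $C_m$ misses every $P_k$ whose point $b_k$ is exceptional. For such $m$ and $t\in C_m\cap P_k$ we have $t\ge b_k$, and so
$$K(t,v)\ge K(b_k,v)\ge\delta F(b_k)\ge\delta^2F(t).$$
This is \eqref{goal}.
\end{proof}

\section{The main results}

We can now deduce the criterion. Part (i) comprises Theorems 4.1 and 4.5 of \cite{KSZ}, and part (ii) comprises Theorems 4.2 and 4.3 of that paper.

\begin{thm}[Kalton, Sukochev and Zanin]\label{main}
Let $E$ be a fully symmetric Banach space on $I$ with a Fatou norm, and let $f\in E$.
\begin{enumerate}
\item[(i)] Suppose $I=(0,\infty)$ or $I=\mathbb N$, and $E\not\subset L_1$. Then $\Omega(f)=\mathcal Q_E(f)$ if and only if
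$$\lim_{\tau\to\infty}\tau^{-1}\|\sigma_\tau f^*\|_E=0.$$
\item[(ii)] Suppose either $I=(0,1)$, or $I=(0,\infty)$ and $E\subset L_1$. Then $\Omega(f)=\mathcal Q_E(f)$ if and only if
$$\lim_{\tau\to\infty}\tau^{-1}\|\chi_{(0,1)}\sigma_\tau f^*\|_E=0.$$
\end{enumerate}
\end{thm}

\begin{proof}
We may take $f=f^*$. By \eqref{dil} and full symmetry, both quantities decrease with $\tau$, so it is enough to consider integers $\tau=m$.

Suppose $\Omega(f)=\mathcal Q_E(f)$. Theorem \ref{necessity} gives the condition in (ii), and the condition in (i) when $f\notin L_1$. When $f\in L_1$ in (i), we combine it with Lemma \ref{tail}.

Conversely, suppose the relevant limit is zero. The orbit is closed and convex, since each $K(t,\cdot)$ is a continuous seminorm on $E$. Hence $\mathcal Q_E(f)\subset\Omega(f)$. Let $g\in\Omega(f)$ and $\epsilon>0$. Round the nonzero values of $|g|$ down to integer powers of $1+\epsilon$, and apply Proposition \ref{approx} to the resulting function. We obtain
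$$|g|\le u_m+w_m+\epsilon|g|.$$
The set $\mathcal Q(f)$ is stable under multiplication by functions on $I$ of modulus at most one, so it contains $\operatorname{sgn}(g)\min(|g|,u_m)$. Therefore
$$\operatorname{dist}_E(g,\mathcal Q(f))\le\|w_m\|_E+\epsilon\|f\|_E,$$
and it remains to see that $\|w_m\|_E\to0$. In case (i) this follows from $w_m\preceq D_mf$. In case (ii) we have $f\in L_1$, so $\|w_m\|_1\to0$. Considering $t\le1$ and $t\ge1$ separately, we find
$$w_m\preceq\chi_{(0,1)}D_mf+\|w_m\|_1\chi_{(0,1)},$$
and the right side tends to zero in $E$.
\end{proof}

\end{document}
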